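\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Gtwo}{\mathsf{G}_2}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
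\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Galois action and Jordan decomposition over local rings]
{Galois group action and Jordan decomposition of characters of reductive groups over local principal ideal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO$ be a complete discrete valuation ring with uniformizer $\varpi$ and finite residue field of odd characteristic $p$. Let $\bG$ be a reductive group over $\cO$ whose special fiber has connected center. We construct a Jordan decomposition for all irreducible characters of the groups $\bG(\cO/\varpi^N)$, and we determine the action of $\Gal(\overline{\QQ}/\QQ)$ on it. The case $N=1$ is a theorem of Srinivasan and Vinroot. Bad primes are allowed. For type $\Gtwo$ and $p=3$ this requires a correspondence with the characters of $\PGL_3$ and $\PGU_3$. We show that the statement is false for $p=2$.
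\end{abstract}

\maketitle

\section{Introduction}

A parametrization of the irreducible characters of a finite group gives their fields of values once one knows how the absolute Galois group moves the parameters. For a finite reductive group with connected center, Srinivasan and Vinroot \cite{SrVi20} proved that the Jordan decomposition of Lusztig, as normalized by Digne and Michel \cite{DiMi90}, transforms by the rule $(s_0,\nu)\mapsto(s_0^r,{^\sigma\nu})$. Schaeffer Fry, Taylor, and Vinroot \cite{STV} extended this to semisimple elements with connected centralizer. Disconnected centralizers are studied in \cite{ScTa,Ru26} for certain classical groups. All of these results concern groups over finite fields.

Here we replace the field by a ring $\cO/\varpi^N$, where $\cO$ is a complete discrete valuation ring with uniformizer $\varpi$ and finite residue field $k$ of characteristic $p$. We treat all $N$ at once by working with continuous characters of $\bG(\cO)$.

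The role of $s_0$ is taken by a \emph{semisimple label} $s$, which has a level $d\geq0$. A label of positive level is determined by a character of the $d$th congruence subgroup of a maximal torus. It has a centralizer $C(s)$, and the role of the unipotent characters is taken by a set $\cU(s)$ of characters of $C(s)$ which lie over nilpotent coadjoint orbits. At level zero, $\cU(s)$ consists of unipotent characters in the usual sense, each paired with a character of a finite $p$-group. This last character can be omitted unless $p$ is a torsion prime for the dual group. The definitions are in Section \ref{JordanDecomp}, and we prove the following.

\begin{thm}[Theorem \ref{MainThm}]
Let $p$ be odd, and let $\bG$ be a reductive group over $\cO$ whose special fiber has connected center. The irreducible characters of $\bG(\cO)$ are canonically parametrized by conjugacy classes of pairs $(s,\nu)$, where $s$ is a semisimple label and $\nu\in\cU(s)$. If $\chi$ has Jordan decomposition $(s,\nu)$, and $\sigma\in\Gal(\overline{\QQ}/\QQ)$ raises roots of unity to the power $r$, then ${^\sigma\chi}$ has Jordan decomposition $(s^r,{^\sigma\nu})$.

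When $p=3$, each direct factor of type $\Gtwo$ contributes its own pair, which for some characters is a pair for $\PGL_3$ or $\PGU_3$.
\end{thm}

For characters of $\bG(k)$ this is the theorem of Srinivasan and Vinroot, which we use in the proof. The only new hypothesis is that $p$ is odd, and Proposition \ref{Two} shows that it cannot be removed, since the conclusion fails for $\SL_2(\ZZ/8)$. The positive level part of the decomposition needs no hypothesis on the center (Theorem \ref{Positive}), and it gives a description of fields of values (Corollary \ref{MainCor}). We do not classify the sets $\cU(s)$ of positive level. This is not known even for $\GL_n$.

The closest earlier result over rings is the Jordan decomposition of Hill \cite{Hi93} for $\GL_n(\cO)$; see \cite{CMO,Ch26} for later work on that case. Generic induction from twisted Levi subgroups of other groups is studied in \cite{BeCh}. Our descent through a chain of subgroups, using Weil representations, follows ideas of Howe \cite{Ho77} and Yu \cite{Yu01}. Component groups of $p$-power order appear in the extension of Yu's construction by Fintzen and Schwein \cite{FiSc}.

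To reach every odd prime we must allow centralizers which are disconnected, or are not Levi subgroups, or do not lift to subgroups over $\cO$ at all. The last case is that of $\PGL_3\subset\Gtwo$ in characteristic $3$, where Spice and Tsai \cite{SpTs} found that even the Jordan decomposition in the dual Lie algebra is not unique. We treat it by means of trivectors in seven and eight variables.

Section \ref{Prelims} collects facts on congruence subgroups and dual Lie algebras. In Section \ref{Chars} we prove the reduction at a single positive level, and an extension lemma at level zero. Section \ref{SecG2} contains the correspondence for $\Gtwo$. We define the labels and carry out the descent in Section \ref{JordanDecomp}. The main theorem, its consequences, and the counterexample are in Section \ref{MainResults}.

\section{Preliminaries on Reductive Groups} \label{Prelims}

We write $k=\FF_q$, and we assume that $p$ is odd except in Proposition \ref{Two}. Characters of profinite groups are continuous, and $\Irr(\Gamma\mid\theta)$ is the set of irreducible characters of $\Gamma$ lying over $\theta$. Throughout, $\sigma\in\Gal(\overline{\QQ}/\QQ)$ acts on roots of unity as the power $r\in\widehat{\ZZ}^\times$. We call a construction \emph{canonical} if it commutes with all isomorphisms of its data.

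Let $\bG$ be a reductive group scheme over $\cO$, with connected fibers; see \cite{Co14}. We denote its special fiber by $\bG_k$, its Lie algebra by $\fg$, and put $\bar\fg=\fg/\varpi\fg$. Let $G=G_0=\bG(\cO)$, and let $G_d$ be the kernel of reduction modulo $\varpi^d$. The same conventions apply to other groups. Every maximal torus of $\bG_k$ lifts to a maximal torus of $\bG$, uniquely up to $G_1$-conjugacy, and the lift splits over an unramified extension.

Let $\bG^\scn$ be the simply connected cover of the derived group, and let $G_d^\natural$ be the image of $G_d^\scn$ in $G$. The commutator map factors through a morphism $\bG\times\bG\to\bG^\scn$ which is trivial on both axes. Hence
\begin{equation}\label{comm}
[G_a,G_b]\subseteq G_{a+b}^\natural\qquad(a,b\geq0).
\end{equation}
If $\bT$ is a maximal torus, with preimage $\bT'$ in $\bG^\scn$, then $\bG^\scn\rtimes\bT\to\bG$ is a smooth surjection with kernel isomorphic to $\bT'$. Hensel's lemma and Lang's theorem therefore give
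\begin{equation}\label{abel}
G_d/G_d^\natural\cong T_d/\mathrm{im}(T'_d)\qquad(d\geq0).
\end{equation}

From here through Lemma \ref{DualJordan} we work over $\bar k$, and omit the bars on Lie algebras. An element $x\in\fg^*$ is \emph{semisimple} if it is fixed by a maximal torus $\bT$. We identify the $\bT$-fixed subspace with $\ft^*$. Let $\Phi$ be the root system, let $h_\alpha=d\alpha^\vee(1)$, and put
$$\Phi_x=\{\alpha\in\Phi\mid x(h_\alpha)=0\}.$$
The connected centralizer $\bL_x$ of $x$ is reductive with root system $\Phi_x$ \cite[Lemma 3.1]{KaWe76}. An element of $\fg^*$ is \emph{nilpotent} if it vanishes on a Borel subalgebra.

We use the following facts from \cite[Section 3]{KaWe76} and \cite[Theorem 1.1]{SpTs}. Every element of $\fg^*$ vanishes on the Lie algebra of the unipotent radical of some Borel subgroup. The closed orbits are the semisimple orbits, and every orbit closure contains exactly one of them.

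We call $y\in\fg^*$ \emph{ordinary} if $\Phi_x$ is a closed subsystem for the semisimple elements $x$ in the closure of its orbit, and \emph{exceptional} otherwise. Give the short roots of each component length $1$. Then $\alpha\mapsto|\alpha|^2x(h_\alpha)$ extends to a homomorphism $\ZZ\Phi\to\bar k$. So every element is ordinary unless $p=3$ and there is a factor of type $\Gtwo$. For $\Gtwo$ and $p=3$, the coroots of the short roots are congruent modulo $3$ up to sign. It follows that $\Phi_x$ is empty, a pair of opposite long roots, all of $\Phi$, or the set of short roots. Only the last case is exceptional.

If $x$ is semisimple and ordinary, then $\Phi_x=\Phi\cap\ZZ\Phi_x$. Thus $\fg=\fl_x\oplus\fm_x$, where $\fm_x$ is the sum of the nontrivial weight spaces of the scheme-theoretic center of $\bL_x$. We use this decomposition to view $\fl_x^*$ inside $\fg^*$. Part (a) below is part of the analysis of uniqueness in \cite{SpTs}, and we include a direct proof.

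\begin{lemma}\label{DualJordan}
\begin{enumerate}
\item[(a)] An ordinary $y\in\fg^*$ can be written uniquely as $y=x+n$, with $x$ semisimple and ordinary, and $n$ a nilpotent element of $\fl_x^*$.
\item[(b)] The form $y([\cdot,\cdot])$ is then nondegenerate on $\fm_x$.
\item[(c)] Pullback is a bijection from the nilpotent elements of $\fg^*$ to those of $(\fg^\scn)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a Borel subgroup $\bB=\bT\bU$ such that the weights of $y$ lie in $\Phi^+\cup\{0\}$, and let $x$ be the component of $y$ in $\ft^*$. It lies in the closure of the orbit, so it is ordinary. For $\alpha>0$, the root element $u_\alpha(c)$ changes the $\alpha$-coordinate of $y$ by $\pm c\,x(h_\alpha)$, and otherwise changes only coordinates of greater height. By induction on the height, we may replace $\bT$ by a $\bU$-conjugate so that only weights in $\Phi_x^+\cup\{0\}$ occur. This gives a decomposition as in (a), which we call adapted to $\bB$. Every decomposition as in (a) is adapted to some Borel subgroup. The matrix $y([e_\alpha,e_{-\beta}])$, for root vectors with $\alpha,\beta\notin\Phi_x$, is now triangular with nonzero diagonal. This proves (b).

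Given two such Borel subgroups, we may start from a common maximal torus. The elimination then uses only roots which are positive for both, and gives a decomposition adapted to both. So it suffices to prove uniqueness for a fixed $\bB$. For this we show that if $u\in\bU$ and $uy\in\fl_x^*$, then $u\in\bL_x$. Write $u=vu'$, with $u'\in\bU\cap\bL_x$ and $v$ an ordered product of elements $u_\alpha(c_\alpha)$, $\alpha\notin\Phi_x$. If $\alpha$ has minimal height with $c_\alpha\neq0$, the $\alpha$-coordinate of $uy$ is $\pm c_\alpha x(h_\alpha)\neq0$. Hence $v=1$.

In (c), surjectivity holds because $\fg$ and $\fg^\scn$ have the same quotient by corresponding Borel subalgebras. Suppose that $n$ and $n+z$ are nilpotent with the same pullback. Then $z$ is $\bG$-fixed, so the orbit closure of $n+z$ contains the closed orbits $\{0\}$ and $\{z\}$. Thus $z=0$.
\end{proof}

We return to $\cO$. For a semisimple $x\in(\bar\fg^\scn)^*$, we write $\bL_x$ for its connected centralizer in $\bG_k$.

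\begin{lemma}\label{Lift}
Let $x\in(\bar\fg^\scn)^*$ be semisimple and ordinary.
\begin{enumerate}
\item[(a)] The group $\bL_x$ lifts to a reductive subgroup $\bL$ of $\bG$, uniquely up to $G_1$-conjugacy. The normalizer of $\bL$ in $G_1$ is $L_1$. There is a canonical decomposition $\fg=\fl\oplus\fm$, and $\fm$ is also canonically a summand of $\fg^\scn$.
\item[(b)] If $\bG_k$ has connected center, then so does $\bL_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift a maximal torus of $\bL_x$ to $\bT$. Let $\bZ\subseteq\bT$ be the intersection of the kernels of the roots in $\Phi_x$, and let $\bL$ be the connected centralizer of $\bZ$. Take for $\fm$ the sum of the nontrivial weight spaces of $\bZ$. Any lift of $\bL_x$ contains a lift of the chosen torus and is determined by it, which gives uniqueness. An element of $G_1$ normalizing $\bL$ can be multiplied by an element of $L_1$ so that it normalizes $\bT$. It then lies in $T_1$, because the Weyl group scheme is \'etale.

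The center of $\bG_k$ is connected exactly when the torsion of $X^*(\bT)/\ZZ\Phi$ is a $p$-group. So for (b) it suffices to show that the torsion of $\ZZ\Phi/\ZZ\Phi_x$ is a $p$-group, and we may take $\Phi$ irreducible. For $\Gtwo$ and $p=3$, the subsystem $\Phi_x$ is a Levi subsystem and there is no torsion. Otherwise $\Phi_x$ is obtained by repeatedly intersecting with the kernel of a homomorphism to $\ZZ/p$. Consider one such step in an irreducible system. The homomorphism has Kac coordinates $k_i\geq0$ with $\sum n_ik_i=p$, where the $n_i$ are the marks of the affine diagram. Up to conjugacy, the nodes with $k_i=0$ form a base of the subsystem. The torsion then has order $\gcd\{n_i\mid k_i\neq0\}$, which divides $p$.
\end{proof}

\section{Characters of Reductive Groups over Local Rings} \label{Chars}

\subsection{Normal subgroups of class two}

Let $\Gamma$ be a profinite group, and let $K$ be an open normal pro-$p$ subgroup such that $[K,K]$ is central in $K$ and has exponent dividing $p$. The operation $x+y=xy[x,y]^{-1/2}$ makes the set $K$ into an abelian group $\fk$. For a character $\xi$ of $\fk$, let $\Gamma_\xi$ and $K_\xi$ be its stabilizers. Then $K_\xi$ is the radical of the form $\langle x,y\rangle=\xi([x,y])$, and $\xi$ restricts to a linear character of $K_\xi$. We write $\Irr(\Gamma_\xi\mid\xi)$ for the characters lying over this restriction. The next lemma is a form of the correspondence of Isaacs \cite{Is73}.

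\begin{lemma}\label{ClassTwo}
There is a canonical bijection $(\xi,\tau)\mapsto\chi_{\xi,\tau}$ from the $\Gamma$-classes of pairs with $\tau\in\Irr(\Gamma_\xi\mid\xi)$ to $\Irr(\Gamma)$. The character $\chi_{\xi,\tau}$ lies over $\xi|_{Z(K)}$, and
$${^\sigma\chi_{\xi,\tau}}=\chi_{{^\sigma\xi},{^\sigma\tau}},\qquad
\chi_{\xi,\tau}(1)=[\Gamma:\Gamma_\xi]\,[K:K_\xi]^{-1/2}\,\tau(1).$$
\end{lemma}
\begin{proof}
The quotient $V=K/K_\xi$ is a symplectic $\FF_p$-space. Form the Heisenberg group $V\times\mu_{p^\infty}$, with product $(x,a)(y,b)=(x+y,ab\langle x,y\rangle^{1/2})$. Its irreducible representation with the tautological central character extends to the semidirect product with $\mathrm{Sp}(V)$ \cite[Theorem 2.4]{Ge77}. The extension is unique unless $|V|=9$, when there are three. In that case we take the unique one whose tensor square is the restriction of the extension for $V\oplus V$. This choice commutes with isomorphisms and with $\sigma$.

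The map $x\mapsto(xK_\xi,\xi(x))$ is a $\Gamma_\xi$-equivariant homomorphism from $K$ to the Heisenberg group. By pullback we obtain a representation $\omega_\xi$ of $K\rtimes\Gamma_\xi$, which is irreducible on $K$. The $K$-orbit of $\xi$ consists of all characters of $\fk$ agreeing with $\xi$ on $K_\xi$. Every irreducible character of $K$ vanishes outside the subgroup which acts by scalars. Hence $\xi\mapsto\omega_\xi|_K$ is a bijection from the $K$-orbits to $\Irr(K)$, and the stabilizer of $\omega_\xi|_K$ is $K\Gamma_\xi$.

For $x\in K_\xi$, the element $(x,x^{-1})$ acts in $\omega_\xi$ as $\xi(x)$. So $\omega_\xi\otimes\tau$ descends to $K\Gamma_\xi$ exactly when $\tau$ lies over $\xi$. We define $\chi_{\xi,\tau}$ by inducing it to $\Gamma$. The assertions follow from the theorems of Gallagher and Clifford.
\end{proof}

\subsection{Series of positive level} \label{Series}

Fix $d\geq1$, and put
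$$m=\lceil d/2\rceil,\qquad m'=d+1-m.$$
Then $m\leq m'$ and $3m\geq d+1$. View elements of $\fg$ as invariant derivations. The truncated exponential $D\mapsto1+D+D^2/2$ identifies $\varpi^m\fg/\varpi^{d+1}\fg$ with $G_m/G_{d+1}$, equipped with the addition above.

Let $X_d(\bG)$ be the character group of the abelian group $G_d/G_{d+1}^\natural$. Fix a nontrivial additive character $\psi$ of $k$. For $y\in\bar\fg^*$, let $\psi_y$ be the character $\psi\circ y$ of $G_d/G_{d+1}\cong\bar\fg$. The pullback of $\zeta\in X_d(\bG)$ to $G_d^\scn$ is $\psi_y$ for a unique $y\in(\bar\fg^\scn)^*$, the \emph{leading term} of $\zeta$. We call $\zeta$ semisimple or ordinary if $y$ is so. By Lemma \ref{DualJordan}(a),(c) and Galois descent, every ordinary element of $X_d(\bG)$ factors uniquely as
\begin{equation}\label{factor}
\zeta\psi_n,
\end{equation}
where $\zeta$ is semisimple and ordinary, with leading term $x$ say, and $n\in\mathrm{Lie}(\bL_x)^*$ is nilpotent. We call $\bL_x$ the connected centralizer of $\zeta$.

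To allow for iteration, suppose that $\bG$ is a subgroup of maximal rank in a reductive group $\widetilde\bG$. Let $\Gamma$ be a group between $G$ and the normalizer of $\bG$ in $\widetilde\bG(\cO)$. Let $\zeta\in X_d(\bG)$ be semisimple and ordinary, let $\bL\subseteq\bG$ lift its connected centralizer, and let $\Gamma'$ be the stabilizer of $(\bL,\zeta)$ in $\Gamma$. Let $\cE(\Gamma,\zeta)$ be the set of irreducible characters of $\Gamma$ lying over $\zeta\psi_n$ for some nilpotent $n\in\bar\fl^*$. Define $\cE(\Gamma',\zeta)$ in the same way, using the restrictions of the $\zeta\psi_n$ to $L_d$.

\begin{proposition}\label{Step}
The character $\zeta$ is trivial on $L_d^\natural$, and $L\subseteq\Gamma'$. There is a canonical bijection
$$J_\zeta:\cE(\Gamma,\zeta)\longrightarrow\cE(\Gamma',\zeta)$$
such that $J_{\zeta^r}({^\sigma\chi})={^\sigma J_\zeta(\chi)}$. If $c$ is the rank of $\fm$, then
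$$\chi(1)=q^{(d-1)c/2}\,[\Gamma:\Gamma'G_1]\,J_\zeta(\chi)(1).$$
If $\zeta=1$, then $J_\zeta$ is the identity.
\end{proposition}
\begin{proof}
We replace all groups by their images in $\Gamma/G_{d+1}^\natural$. Let $K,K',Q,Q'$ be the images of $G_m,L_m,G_d,L_d$. By \eqref{comm}, $K$ satisfies the hypotheses of Lemma \ref{ClassTwo}, $Q$ is central in $K$, and $G_{m'}$ centralizes $K$. The truncated exponential of $\bG^\scn$ gives an additive map $\iota:\varpi^m\fg^\scn/\varpi^{d+1}\fg^\scn\to\fk$. Put $\fa=\iota(\varpi^m\fm)$. Then $\iota$ is injective on $\varpi^m\fm/\varpi^{d+1}\fm$, and
\begin{equation}\label{split}
\fk=\fk'\oplus\fa,\qquad Q=Q'\oplus\iota(\varpi^d\fm).
\end{equation}
Indeed these statements hold modulo $G_{d+1}$, and the image of $G_{d+1}$ lies in $Q'$ by \eqref{abel}.

The leading term of $\zeta$ vanishes on $\bar\fm$, and on the root vectors and coroots of $\bL$. So $\zeta$ is trivial on $\iota(\varpi^d\fm)$ and on $L_d^\natural$. By \eqref{comm} and \eqref{split} it is fixed by $L$. By Lemma \ref{Lift}, the stabilizer of $\zeta$ is $\Gamma'G_1$, and $\Gamma'\cap K=K'$.

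Let $\Xi$ be the finite set of characters of $\fk$ whose restriction to $Q$ is one of the $\zeta\psi_n$. Let $\Xi'$ consist of those which are trivial on $\fa$. It is stable under $\Gamma'$. By \eqref{split}, restriction identifies $\Xi'$ with the set of characters of $\fk'$ extending one of the $\zeta\psi_n|_{Q'}$.

We claim that if $g\in G_1$ and $\xi,g\xi\in\Xi'$, then $g\in L_1G_{m'}$. Suppose that $g\in L_1G_j$ with $1\leq j<m'$. After multiplying on the left by an element of $L_1$, we may assume that $g\in G_j$ and that its image $v$ in $G_j/G_{j+1}$ lies in $\bar\fm$. Let $y$ be the leading term of $\xi|_Q$. Since $d-j\geq m$, for all $w\in\fm$ we have
$$1=(g\xi)\big(\iota(\varpi^{d-j}w)\big)=\xi\big(\iota(\varpi^{d-j}w-\varpi^d[v,w])\big)=\psi\big(-y([v,\bar w])\big).$$
Lemma \ref{DualJordan}(b) gives $v=0$. Thus $g\in L_1G_{j+1}$, and the claim follows by induction.

The translates $g\Xi'$, for $g\in G_1/L_1G_{m'}$, are therefore disjoint. Their number is $q^{(m'-1)c}=q^{(d-m)c}=|\Xi|/|\Xi'|$, so they cover $\Xi$. By the uniqueness in \eqref{factor}, an element of $\Gamma$ carrying one member of $\Xi'$ to another fixes $\zeta$. By the claim it lies in $\Gamma'G_{m'}$. Hence the $\Gamma$-orbits meeting $\Xi$ correspond to the $\Gamma'$-orbits in $\Xi'$, and for $\xi\in\Xi'$ we have
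$$\Gamma_\xi=\Gamma'_\xi G_{m'},\qquad K_\xi=K'_\xi G_{m'},\qquad\Gamma'_\xi\cap K_\xi=K'_\xi.$$
It follows that restriction is a bijection $\Irr(\Gamma_\xi\mid\xi)\to\Irr(\Gamma'_\xi\mid\xi)$. Apply Lemma \ref{ClassTwo} to $(\Gamma,K)$ and to $(\Gamma',K')$, and define
$$J_\zeta(\chi_{\xi,\tau})=\chi_{\xi|_{\fk'},\,\tau|_{\Gamma'_\xi}}\qquad(\xi\in\Xi').$$
This is a canonical bijection. It commutes with $\sigma$, because $\sigma$ carries the set $\Xi'$ for $(\bL,\zeta)$ to the one for $(\bL,\zeta^r)$. The ratio of the degrees is $[\Gamma:\Gamma'G_1]\,q^{(m'-1)c}\,q^{-(m'-m)c/2}$, as stated.
\end{proof}

\subsection{Characters of level zero}

Let $\bL$ be a connected reductive $k$-group with connected center. The Jordan decomposition of \cite[Theorem 7.1]{DiMi90} is a bijection from $\Irr(\bL(k))$ to the classes of pairs $(s_0,\nu_0)$. Here $s_0$ is a semisimple element of the dual group $\bL^*(k)$, and $\nu_0$ is a unipotent character of its centralizer. The bijection is uniquely determined by a list of properties, which includes compatibility with isomorphisms.

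\begin{theorem}[Srinivasan and Vinroot {\cite[Theorem 5.1]{SrVi20}}]\label{SV}
If $\chi\in\Irr(\bL(k))$ corresponds to $(s_0,\nu_0)$, then ${^\sigma\chi}$ corresponds to $(s_0^r,{^\sigma\nu_0})$.
\end{theorem}

The following consequence is needed at the torsion primes.

\begin{lemma}\label{Extend}
Suppose that $\bL$ is a subgroup of maximal rank in $\bG_k$, and put $B=\bL(k)$. Let $A\subseteq\bG(k)$ normalize $\bL$ and contain $B$ with index a power of $p$. Then each $\chi\in\Irr(B)$ has a canonical extension $\tilde\chi$ to its stabilizer in $A$, and $\widetilde{{^\sigma\chi}}={^\sigma\tilde\chi}$.
\end{lemma}
\begin{proof}
Let $\bZ$ be the reduced center of $\bL$, which is a torus. Let $\bL^{(1)}$ be the product of $\bZ$ and the simple factors of types $\mathsf A$ to $\mathsf D$, and let $\bL^{(2)}$ be the product of $\bZ$ and the remaining factors. Both have connected center. Put $B_i=\bL^{(i)}(k)$ and $Z=\bZ(k)$. By Lang's theorem, $B=B_1B_2$ is a central product over $Z$, and $B_2$ maps onto the $k$-points of the adjoint group of $\bL^{(2)}$. Write $\chi=\chi_1\cdot\chi_2$ accordingly, and let $\lambda$ be the character of $Z$ under $\chi$.

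Each simple factor of $\bG_{\bar k}$ is normalized by $A$ and contains at most one factor of $\bL$ of exceptional type. Such a factor has at most two diagram automorphisms, while $|A/B|$ is odd. So $A$ acts on the derived group of $\bL^{(2)}$ through its adjoint group. Let $D$ be the kernel of this action. Then
$$A=DB_2,\qquad D\cap B=B_1,\qquad [D,B_2]\subseteq D\cap B_2=Z.$$
For $b\in B_2$, the map $g\mapsto\lambda([g,b])$ is a homomorphism from the $p$-group $D_{\chi_1}/B_1$ to a $p'$-group, so it is trivial. Hence $A_\chi=D_{\chi_1}B_2$, and this is a central product modulo $\ker\lambda$.

Centralizers in the dual of $\bL^{(1)}$ have only factors of types $\mathsf A$ to $\mathsf D$. Their unipotent characters are rational-valued, also in type ${}^3\mathsf D_4$ \cite{Ge03,Lu02}. By Theorem \ref{SV}, $\chi_1$ is $p$-rational, that is, fixed by every Galois automorphism which fixes the $p'$-roots of unity. For odd $p$, an invariant $p$-rational irreducible character of a normal subgroup of $p$-power index has a unique $p$-rational extension \cite[Theorem 6.30]{Is76}. Let $\tilde\chi_1$ be this extension to $D_{\chi_1}$, and put $\tilde\chi=\tilde\chi_1\cdot\chi_2$. The uniqueness of $\tilde\chi_1$ gives both compatibilities.
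\end{proof}

\section{The Group $\Gtwo$ in Residue Characteristic Three} \label{SecG2}

In this section $p=3$ and $\bG$ is the split group of type $\Gtwo$. The centralizer of an exceptional semisimple element is a form of $\PGL_3$. This is not a subgroup of $\bG$ in characteristic zero, so Proposition \ref{Step} does not apply.

Let $\bH=\PGL_3$ and $\widetilde\bH=\bH\rtimes\langle\gamma\rangle$, where $\gamma$ is the inverse transpose. Put $\bH^+=\bH$, and let $\bH^-=\PGU_3$ be its twist by $\gamma$ over the unramified quadratic extension of $\cO$. Define $\widetilde\bH^\pm$ in the same way. The trace identifies $\fh^*$ with $\mathfrak{sl}_3$, which contains the scalar matrices in characteristic $3$.

An irreducible character of $G$ is \emph{exceptional of level} $d\geq1$ if it lies over a character $\psi_y$ of $G_d/G_{d+1}$ with $y$ exceptional. We use the same term for $H^\pm$, with $y$ the sum of a nonzero scalar and a nilpotent matrix. Since $\gamma$ negates the scalar, it permutes these characters of $H^\pm$ freely.

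\begin{theorem}\label{Transfer}
There is a bijection $\chi\mapsto\{\chi^\flat,{^\gamma\chi^\flat}\}$ from the exceptional characters of $G$ of level $d$ to the $\gamma$-orbits of exceptional characters of level $d$ of the two groups $H^+$ and $H^-$. It commutes with $\Gal(\overline{\QQ}/\QQ)$. If $\chi^\flat\in\Irr(H^\epsilon)$, then
$$\chi(1)=q^{3(d-1)}\frac{|\bG(k)|}{|\bH^\epsilon(k)|}\,\chi^\flat(1).$$
\end{theorem}

We first match the coadjoint orbits and their stabilizers, using a scheme on which both groups act. The construction is suggested by the dual pair $\Gtwo\times\PGL_3$ in $\mathsf E_6$ (see \cite{GaSa04}), although we use nothing from that theory. In the next two subsections we work over $\ZZ_3$.

\subsection{Trivectors}

Let $P=\mathfrak{pgl}_3$, with the alternating form $\Omega(u,v,w)=\tr(u[v,w])$. Let $\bH$ act on $P$ by conjugation, and let $\gamma$ act by transposition. Put
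$$(e_1,e_2,e_3)=(E_{23},E_{31},E_{12}),\qquad e_i'=e_i^t.$$
Let $x_i,y_i$ be the coordinates along $e_i,e_i'$. Let $\alpha_i$ be the root of $e_i$, viewed as a linear form on the diagonal part $\ft$, so that $\alpha_1+\alpha_2+\alpha_3=0$. Let $V$ be free with basis $v_0,v_i,v_i'$ and coordinates $z,x_i,y_i$, for $1\leq i\leq3$. Writing exterior products by juxtaposition, we have the first formula below, and we define $\varphi$ by the second:
$$\Omega=x_1x_2x_3-y_1y_2y_3+\sum_i\alpha_ix_iy_i,\qquad
\varphi=x_1x_2x_3-y_1y_2y_3+\sum_i zx_iy_i.$$
This is Dickson's form, which $\bG$ preserves in its faithful representation on $V$; see \cite{As87}. The group $\bG$ also preserves a unimodular symmetric form, whose dual tensor is
$$\Theta=c_0\,v_0\otimes v_0+\sum_i(v_i\otimes v_i'+v_i'\otimes v_i)$$
for a unit $c_0$. We identify the diagonal tori of $\bG$ and $\bH$ with one torus $\bT$, so that $v_i$ and $e_i$ have the same weight. The roots of $\bH$ become the short roots of $\bG$.

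The next lemma is classical in characteristic zero (see \cite{Hit01}), but we need it at $3$.

\begin{lemma}\label{Open}
The orbit maps of the lines $[\varphi]$ and $[\Omega]$, from $\GL(V)$ and $\GL(P)$ to the projective spaces of trivectors, are smooth. The stabilizers are $\Gm\times\bG$ and $\Gm\times\widetilde\bH$.
\end{lemma}
\begin{proof}
We compute the Lie algebras of the stabilizers over a field. The two forms can be treated together by putting $\alpha_i=z$ in the case of $\varphi$. Let $S$ be the span of the $\alpha_i$, and let $\epsilon_i$ be the weight of $x_i$. Let $D$ be a weight vector in the Lie algebra of the stabilizer, acting on linear forms. Up to cyclic permutation and the exchange of $x$ and $y$, there are four weights to consider.

In weight $2\epsilon_1$ we have $Dy_1=cx_1$, and the condition is $c=0$.

In weight $\epsilon_1-\epsilon_2$ we have $Dx_2=bx_1$ and $Dy_1=cy_2$, and the condition is $b\alpha_2+c\alpha_1=0$. The solution space has dimension $1$ for $\varphi$ and $0$ for $\Omega$.

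In weight $\epsilon_1$ we have $D\alpha=\ell(\alpha)x_1$ for $\alpha\in S$, and $Dy_1=w\in S$, $Dx_2=by_3$, $Dx_3=cy_2$. The conditions are
$$b=\ell(\alpha_3),\qquad c=-\ell(\alpha_2),\qquad w=c\alpha_3-b\alpha_2,\qquad\alpha_1\wedge w=0.$$
The last is vacuous for $\varphi$, and says $\ell(\alpha_2)=\ell(\alpha_3)$ for $\Omega$. The dimension is $1$ in both cases.

In weight $0$, let $Dx_i=u_ix_i$ and $Dy_i=u_i'y_i$, and let $D$ multiply the form by $t$. The conditions are $\sum u_i=\sum u_i'=t$ and $D\alpha_i=(t-u_i-u_i')\alpha_i$. Thus $D$ acts on $S$ as a scalar $\kappa$, with $\sum u_i=t=3\kappa$ and $u_i'=2\kappa-u_i$. The dimension is $3$.

The Lie algebras therefore have dimensions $15=49-34$ and $9=64-55$. The projective spaces have dimensions $34$ and $55$, so the orbit maps and the stabilizers are smooth. On each geometric fiber the identity components are $\Gm\times\bG$ and $\Gm\times\bH$, by dimension. The stabilizers thus normalize $\bG$ and $\bH$, whose automorphism groups are $\bG$ and $\widetilde\bH$. Only scalars commute with these groups, since $V$ is irreducible and $P$ is irreducible or uniserial with two distinct factors. This proves the second assertion on the fibers, and hence over $\ZZ_3$.
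\end{proof}

\subsection{A correspondence of coadjoint orbits}

Let $M$ be the scheme of split injections $f:V\to P$ such that $f^*\Omega=a(f)\varphi$ for a unit $a(f)$. The group $\Gm\times\bG\times\widetilde\bH$ acts by $(t,g,h)f=thfg^{-1}$. Define $\eta(f)\in P^*=\fh^*$ by
$$\eta(f)(u)=a(f)^{-2}\det(f,u),$$
where $\det(f,u)$ is the determinant of the images of the basis of $V$ together with $u$.

The identification $\bigwedge^2V=\mathfrak{so}(V)$ gives a surjection $\bigwedge^2V^*\to\fg^*$. Its kernel consists of the forms $\varphi(v,\cdot,\cdot)$. Indeed these form a summand of rank $7$, and there is no nonzero $\bG$-map $V\to\fg^*$ in characteristic zero. For $t\in\ft$ write $t_i=\alpha_i(t)$. We scale the surjection so that $\sum\beta_ix_iy_i$ takes the value $-\sum\beta_it_i$ on $t$. Let $\xi(f)\in\fg^*$ be the image of $f^*\Omega(u,\cdot,\cdot)$, for any $u$ with $\eta(f)(u)=1$. It does not depend on $u$.

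Both $\xi$ and $\eta$ are homogeneous of degree $1$. The map $\xi$ is $\bG$-equivariant and $\bH$-invariant, and $\eta$ is $\bH$-equivariant and $\bG$-invariant. Transposition negates $\Omega$ and has determinant $-1$ on $P$. Thus $\xi(\gamma f)=\xi(f)$ and $\eta(\gamma f)=-\eta(f)^t$, which is the coadjoint action of $\gamma$.

We compute these maps on a family of points. Let $\Sigma=\{c\in\Gm^3\mid\sum c_i^{-2}=0\}$, and put $b_i=c_1c_2c_3/c_i^2$. Then $c_1^2=b_2b_3$, and cyclically. The map $c\mapsto b$ is an \'etale cover of the scheme of triples of units with sum zero. Define $f_c\in M$ by
$$f_c(v_i)=c_ie_i,\qquad f_c(v_i')=c_ie_i',\qquad f_c(v_0)\in\ft,\quad\alpha_i(f_c(v_0))=b_i.$$
Then $a(f_c)=c_1c_2c_3$. The point $f_c$ is fixed by the diagonal copy of $\bT$, so $\xi(f_c)$ and $\eta(f_c)$ lie in $\ft^*$. With a suitable sign for the determinant, $\eta(f_c)(t)=b_2t_1-b_1t_2$. If this equals $1$, then $f_c^*\Omega(t,\cdot,\cdot)=\sum\beta_ix_iy_i$ with $\beta_i=c_i^2t_i$. Here $\beta_1-\beta_2=b_3$, and cyclically. It follows that
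\begin{equation}\label{diag}
\xi(f_c)=\eta(f_c)=\mathrm{diag}(b_1,b_2,b_3)\quad\text{in }\ft^*.
\end{equation}

\begin{lemma}\label{Torsor}
The map $\eta$ is a $\bG$-torsor over an open subscheme of $\fh^*$ containing all invertible matrices of trace zero. The map $\xi$ is an $\widetilde\bH$-torsor over an open subscheme of $\fg^*$. Over $\bar k$, this subscheme contains all exceptional elements, and $\xi(f)$ is exceptional if and only if $\eta(f)$ is a nonzero scalar plus a nilpotent matrix.
\end{lemma}
\begin{proof}
By Lemma \ref{Open}, $f\mapsto f(V)$ is a $(\Gm\times\bG)$-torsor over an open subscheme of the space of hyperplanes in $P$. The form $\eta(f)$ is an equation of $f(V)$ and has degree $1$. So $\eta$ is a $\bG$-torsor over an open subscheme. This is stable under conjugation and contains the invertible diagonal matrices, by \eqref{diag}. It therefore contains every matrix whose semisimple part is invertible.

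The map $u\mapsto f^*\Omega(u,\cdot,\cdot)$ is injective on each fiber. Indeed, since $\varphi$ is nondegenerate, a nonzero $u$ in its kernel would lie outside $f(V)$. Then $\Omega(u,\cdot,\cdot)=0$, which is impossible. So the image of this map is a summand of $\bigwedge^2V^*$, spanned by the forms $\varphi(v,\cdot,\cdot)$ and a lift of $\xi(f)$. In particular $\xi(f)$ vanishes nowhere.

Let $\beta\in\bigwedge^2V^*$ have nowhere vanishing image in $\fg^*$, and equip $V\oplus\langle e\rangle$ with the form $\varphi+e^*\wedge\beta$. Consider the isomorphisms from this module to $P$ which pull $\Omega$ back to a unit multiple of this form. Restriction to $V$ identifies them with the $f\in M$ for which $\xi(f)$ is a unit multiple of the image of $\beta$. For the inverse, send $e$ to the unique $u$ with $f^*\Omega(u,\cdot,\cdot)=a(f)\beta$. By Lemma \ref{Open}, $M$ is thus a $(\Gm\times\widetilde\bH)$-torsor over an open subscheme of the space of lines in $\fg^*$. As $\xi$ has degree $1$, it is an $\widetilde\bH$-torsor over an open subscheme.

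Over $\bar k$, the two torsors induce a homeomorphism between the orbit spaces of the two open sets. The exceptional elements of $\ft^*$ are the nonzero scalars. The last assertions now follow from \eqref{diag}, by considering orbit closures.
\end{proof}

From now on we replace $M$ by the open subscheme where the matrix $\eta(f)$ is invertible. It is smooth with irreducible fibers. To pass from orbits to characters we need the following form.

\begin{lemma}\label{Form}
There is a $(\bG\times\widetilde\bH)$-invariant $1$-form $\lambda$ on $M$, homogeneous of degree $1$, such that
\begin{equation}\label{moment}
\lambda_f(w'f-fw)=\eta(f)(w')-\xi(f)(w)\qquad(w\in\fg,\ w'\in\fh).
\end{equation}
\end{lemma}
\begin{proof}
Write $\Theta=\sum_ju_j\otimes u_j'$. The commutator of two elements of $P$ is a well-defined matrix, so we may put
$$\lambda'_f(\dot f)=\sum_j\tr\big(\eta(f)^{-1}[f(u_j),\dot f(u_j')]\big).$$
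This form is invariant and has degree $1$. At $f_c$ it vanishes on the vectors tangent to the family $\Sigma$, since the terms from $v_i\otimes v_i'$ and $v_i'\otimes v_i$ cancel. It vanishes on the directions given by root vectors, by $\bT$-invariance. For $t\in\ft$ we have $tf_c=f_ct$, and
$$\lambda'(tf_c)=-2\sum_ic_i^2t_i\,\tr\big(\eta(f_c)^{-1}[e_i,e_i']\big)=2\sum_it_i(b_{i+1}-b_{i+2})=6\,\eta(f_c)(t),$$
with indices modulo $3$. By \eqref{diag}, $\lambda'$ satisfies \eqref{moment} at $f_c$ with the right side multiplied by $6$.

The map $\bG\times\bH\times\Sigma\to M$ is smooth where the $b_i$ are distinct, because $\eta$ is a $\bG$-torsor and $\bH\times\ft^*\to\fh^*$ is smooth there. The image of this locus is dense in each fiber of $M$. So the identity just obtained holds on all of $M$. Moreover, in characteristic $3$ the form $\lambda'$ vanishes on the whole tangent space at each point of this image. Hence it vanishes on the special fiber. Therefore $\lambda=\lambda'/6$ is a regular form on $M$, and it has the required properties.
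\end{proof}

\subsection{The correspondence of characters}

\begin{proof}[Proof of Theorem \ref{Transfer}]
Let $m,m'$ be as in Section \ref{Series}, and put $R=\cO/\varpi^{d+1}$, $I=\varpi^{m'}R$, and $R'=R/I$. Note that $I^2=\varpi^mI=0$. Let $M^\epsilon$ be the twist of $M$ corresponding to $\bH^\epsilon$. The maps $\xi,\eta$ and the form $\lambda$ descend to it. Put
$$\Gamma=\bG(R),\quad K=G_m/G_{d+1},\qquad\Gamma'=\widetilde\bH^\epsilon(R),\quad K'=H_m^\epsilon/H_{d+1}^\epsilon.$$
Fix an additive character $\Psi$ of $R$ which is nontrivial on $\varpi^dR$. It identifies the character groups of $\fk$ and $\fk'$ with $\fg^*(R')$ and $(\fh^\epsilon)^*(R')$. By induction of characters, the $\gamma$-orbits in the theorem correspond to the irreducible characters of $\Gamma'$ lying over a nonzero scalar plus a nilpotent matrix.

Let $\xi\in\fg^*(R')$ have exceptional reduction. Its fiber in $M$ is an $\widetilde\bH$-torsor. By Lang's theorem and Hensel's lemma, this fiber has a point $f\in M^\epsilon(R')$ for exactly one $\epsilon$, and the set of such points is a free $\widetilde\bH^\epsilon(R')$-orbit. In the same way the fibers of $\eta$ on $R'$-points are free $\bG(R')$-orbits. By Lemma \ref{Torsor}, the rule $\xi(f)\leftrightarrow\eta(f)$ is a bijection between the relevant orbits of $\Gamma$ and those of the two groups $\Gamma'$.

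Fix $f$, write $\xi,\eta$ for its images, and let $D$ be its stabilizer in $\Gamma\times\Gamma'$. The projections $\pi:D\to\Gamma_\xi$ and $\pi':D\to\Gamma'_\eta$ are surjective. Both groups act freely modulo $\varpi^m$, so
$$\pi^{-1}(K_\xi)=D\cap(K\times K')=\pi'^{-1}(K'_\eta).$$
Call this group $D_K$. The lifts of $f$ to $M^\epsilon(R)$ form a torsor under $T_fM^\epsilon\otimes I$. Choose a lift $\tilde f$, and put
$$\kappa(\delta)=\Psi\big(\lambda_f(\delta\tilde f-\tilde f)\big)\qquad(\delta\in D).$$
Since $\lambda_f$ is $D$-invariant, $\kappa$ is a linear character of $D$ and does not depend on the lift.

Let $\delta\in D_K$ be the truncated exponential of $W=(w,w')$. The action on $f$ is linear, so $\delta\tilde f-\tilde f=(1+W/2)W\tilde f$. This vanishes modulo $I$, and hence so does $W\tilde f$. Then $W^2\tilde f=0$ and $\delta\tilde f-\tilde f=W\tilde f$. By \eqref{moment},
$$\kappa(\delta)=\Psi(\eta(w'))\,\Psi(\xi(w))^{-1}.$$
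Now $D_K$ contains the kernels of $\pi$ and $\pi'$. It follows that the equation
$$\tau'\circ\pi'=\kappa\cdot(\tau\circ\pi)$$
defines a bijection $\tau\mapsto\tau'$ from $\Irr(\Gamma_\xi\mid\xi)$ to $\Irr(\Gamma'_\eta\mid\eta)$. By Lemma \ref{ClassTwo}, $\chi_{\xi,\tau}\mapsto\chi_{\eta,\tau'}$ is the required bijection. It does not depend on the choice of $f$ in its orbit.

The automorphism $\sigma$ replaces $\xi$ and $\eta$ by $r\xi$ and $r\eta$, which are the images of $rf$. This point has the same stabilizer $D$. Its character is $\kappa^r={^\sigma\kappa}$, because $\lambda$ has degree $1$. So the bijection commutes with $\sigma$.

Finally, $D$ identifies the stabilizers of $\xi$ and $\eta$ modulo $\varpi^{m'}$, and likewise $K_\xi$ and $K'_\eta$. By Lemma \ref{ClassTwo}, the ratio of the degrees of $\chi_{\xi,\tau}$ and $\chi_{\eta,\tau'}$ is $q^{-3(m'-m)}|\bG(R')|/|\widetilde\bH^\epsilon(R')|$. As $\chi_{\eta,\tau'}(1)=2\chi^\flat(1)$, this gives the stated formula.
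\end{proof}

\section{Jordan Decomposition of Characters} \label{JordanDecomp}

Let $\bG$ again be any reductive group over $\cO$. A \emph{semisimple label of level} $d\geq1$ is a sequence $s=(\bL^e,\zeta_e)_{e\geq d}$, with $(\bL^e,\zeta_e)=(\bG,1)$ for all large $e$, such that for every $e\geq d$:
\begin{enumerate}
\item $\zeta_e\in X_e(\bL^{e+1})$ is semisimple and ordinary, and agrees with $\zeta_{e+1}$ on $L_{e+1}^{e+1}$;
\item $\bL^e\subseteq\bL^{e+1}$ lifts the connected centralizer of $\zeta_e$.
\end{enumerate}
Write $\bL=\bL^d$ and $\hat s=\zeta_d|_{L_d}$, and let $C(s)$ be the stabilizer of $s$ in $G$. By Proposition \ref{Step}, $C(s)$ contains $L$ and $\hat s$ is trivial on $L_d^\natural$. We define
$$\cU(s)=\{\nu\in\Irr(C(s))\mid\nu\text{ lies over }\hat s\psi_n\text{ for some nilpotent }n\neq0\text{ in }\bar\fl^*\}.$$
We put $s^r=(\bL^e,\zeta_e^r)_{e\geq d}$, so that $C(s^r)=C(s)$.

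\begin{lemma}\label{Label}
Let $s$ be a label of level $d\geq1$, let $\bT$ be a maximal torus of $\bL$, and let $\theta=\hat s|_{T_d}$.
\begin{enumerate}
\item[(a)] The label $s$ is determined by $(\bT,\theta)$.
\item[(b)] The quotient $C(s)/L$ is a $p$-group. It is trivial if $p$ is not a torsion prime for the complex dual group $\widehat G$.
\item[(c)] If $\bG_k$ has connected center, then so does $\bL_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cO'$ be an unramified extension splitting $\bT$, with norm map $\Nm:\bT(\cO')\to T$. Let $x$ be the leading term of $\zeta_e$. For a root $\alpha$ of $\bL^{e+1}$ and $u\in\cO'$ we have
$$\theta\big(\Nm\,\alpha^\vee(1+\varpi^eu)\big)=\psi\big(\mathrm{Tr}(\bar u\,x(h_\alpha))\big).$$
By descending induction on $e$, the roots of $\bL^e$ are exactly the $\alpha\in\Phi$ for which $\theta\circ\Nm\circ\alpha^\vee$ is trivial on $1+\varpi^e\cO'$. So $\theta$ determines each $\bL^e$. It then determines $\zeta_e$, by \eqref{abel} and \eqref{split}. This proves (a).

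For (b), choose $\bT$ inside a Borel subgroup of $\bL$. All such tori are $L$-conjugate. So $C(s)$ is the product of $L$ and the normalizer of $\bT$ in $C(s)$, and this normalizer fixes $\theta$. The characters $y\mapsto\theta(\Nm\,y(u))$ of the cocharacter lattice, for $u\in1+\varpi^d\cO'$, form a finite $p$-subgroup $S$ of a maximal torus of $\widehat G$. By the first paragraph, $C_{\widehat G}(S)^\circ$ has the same Weyl group as $\bL$. Hence $C(s)/L$ embeds in the component group of $C_{\widehat G}(S)$. This is a $p$-group, by \cite[Corollary 2.16]{St75} applied to the generators of $S$ in turn. It is trivial if $p$ is not a torsion prime \cite[Theorem 2.28]{St75}.

Part (c) follows from Lemma \ref{Lift}(b).
\end{proof}

We say that $\bG$ is \emph{standard} if $p\neq3$ or $\bG$ has no factor of type $\Gtwo$. The next result makes no assumption on the center.

\begin{theorem}\label{Positive}
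Let $\bG$ be standard. There is a canonical bijection from $\Irr(G)$ to the $G$-classes of pairs $(s,\nu)$ such that either
\begin{enumerate}
\item[(i)] $s$ has level $d\geq1$ and $\nu\in\cU(s)$, or
\item[(ii)] $s$ has level $d=1$ and $\nu\in\Irr(C(s)\mid\hat s)$.
\end{enumerate}
If $\chi$ corresponds to $(s,\nu)$, then ${^\sigma\chi}$ corresponds to $(s^r,{^\sigma\nu})$, and
$$\chi(1)=q^{a}\,[G:C(s)G_1]\,\nu(1),\qquad a=\tfrac12\sum_{e\geq d}(e-1)(\dim\bL_k^{e+1}-\dim\bL_k^e).$$
The same holds for $\bG=\Gtwo$ and $p=3$ if the exceptional characters are removed from $\Irr(G)$.
\end{theorem}
\begin{proof}
Let $t$ be a label of level $d+1\geq2$, with last group $\bL^{d+1}$. A character in $\Irr(C(t)\mid\hat t)$ is trivial on $(L^{d+1})_{d+1}^\natural$. So it lies over a single $C(t)$-orbit of elements of $X_d(\bL^{d+1})$ extending $\hat t$. These are ordinary, since $\bG$ is standard. By \eqref{factor}, $\Irr(C(t)\mid\hat t)$ is the disjoint union of the sets $\cE(C(t),\zeta)$, where $\zeta$ runs over the orbits of semisimple extensions of $\hat t$.

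By Lemma \ref{Lift}(a), these orbits correspond to the $C(t)$-classes of labels $s$ of level $d$ which continue $t$. Proposition \ref{Step}, with $\Gamma=C(t)$ and $\Gamma'=C(s)$, gives a canonical bijection
\begin{equation}\label{descent}
\Irr(C(t)\mid\hat t)\longrightarrow\bigsqcup_s\Big(\cU(s)\sqcup\Irr(C(s)\mid\hat s)\Big).
\end{equation}
The automorphism $\sigma$ carries this bijection to the one for $t^r$.

Given $\chi$, choose $N\geq1$ with $\chi$ trivial on $G_N$. Then $\chi\in\Irr(C(t)\mid\hat t)$ for the trivial label $t$ of level $N$. Apply \eqref{descent} repeatedly, until the character lies in some $\cU(s)$ or the level reaches $1$. The result does not depend on $N$, because $J_\zeta$ is the identity for $\zeta=1$. Each step is reversible, so we obtain the required bijection. The degree formula is the product of those in Proposition \ref{Step}.

Now let $\bG=\Gtwo$ and $p=3$. At the first level where $\chi$ is nontrivial, its leading term is ordinary exactly when $\chi$ is not exceptional. The process then either stops or passes to a proper subgroup, which is standard.
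\end{proof}

Assume now that $\bG_k$ has connected center. Let $s_1$ be a label of level $1$, with last group $\bL$. By \eqref{abel} and the functorial decomposition $T=\bT(k)\times T_1$, the group $L_1/L_1^\natural$ is the Sylow pro-$p$ subgroup of the abelian group $L/L_0^\natural$. So $\hat s_1$ has a unique extension $\phi$ to $L/L_0^\natural$ of $p$-power order. It is fixed by $C(s_1)$.

A \emph{semisimple label of level} $0$ is a pair $s=(s_1,s_0)$, where $s_0$ is a semisimple element of $\bL_k^*(k)$, taken up to conjugacy. We let $\cU(s)$ be the set of pairs $\nu=(\nu_0,\rho)$ of the following kind. The first entry is a unipotent character of the centralizer of $s_0$. The second lies in $\Irr(\Delta\mid\phi)$, where $\Delta$ is the stabilizer in $C(s_1)$ of the class of $(s_0,\nu_0)$. We put
$$s^r=(s_1^r,s_0^r),\qquad{^\sigma\nu}=({^\sigma\nu_0},{^\sigma\rho}).$$
By Lemma \ref{Label}(b), $\rho$ is a character of the finite $p$-group $\Delta/\ker\phi$. If $p$ is not a torsion prime for $\widehat G$, then $\rho=\phi$, and $\cU(s)$ is just the set of unipotent characters $\nu_0$.

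\section{Main Results} \label{MainResults}

By a \emph{pair} for $\bG$ we mean $(s,\nu)$, with $s$ a semisimple label of any level $d\geq0$ and $\nu\in\cU(s)$. For $p=3$, we call a pair for $\bH^\pm$ \emph{exceptional} if some $\zeta_e$ is nontrivial and, for the largest such $e$, we have $\zeta_e=\psi_y$ with $y$ a scalar matrix.

\begin{theorem}\label{MainThm}
Suppose that $p$ is odd and that $\bG_k$ has connected center.
\begin{enumerate}
\item[(a)] If $\bG$ is standard, there is a canonical bijection from $\Irr(G)$ to the $G$-classes of pairs for $\bG$.
\item[(b)] If $\bG=\Gtwo$ and $p=3$, there is a bijection from $\Irr(G)$ to the disjoint union of the $G$-classes of pairs for $\bG$ and the $\widetilde H^\pm$-classes of exceptional pairs for $\bH^\pm$.
\item[(c)] In general, $G$ is the direct product of a group as in {\rm(a)} and groups as in {\rm(b)} over unramified extensions of $\cO$. We take the product of their bijections.
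\end{enumerate}
In each case we call the image of $\chi$ its Jordan decomposition. If $\chi$ has Jordan decomposition $(s,\nu)$, then ${^\sigma\chi}$ has Jordan decomposition $(s^r,{^\sigma\nu})$.
\end{theorem}
\begin{proof}
For (a), by Theorem \ref{Positive} it remains to parametrize $\Irr(C(s_1)\mid\hat s_1)$ for a label $s_1$ of level $1$. The irreducible characters of $L$ over $\hat s_1$ are the products $\phi\chi_0$ with $\chi_0\in\Irr(\bL(k))$. By Lemma \ref{Label}(c), $\chi_0$ has a Jordan decomposition $(s_0,\nu_0)$. Since this is compatible with isomorphisms, the stabilizer of $\phi\chi_0$ in $C(s_1)$ is the group $\Delta$ above.

The group $C(s_1)/L_1$ embeds in $\bG(k)$, by repeated use of Lemma \ref{Lift}(a). By Lemma \ref{Label}(b) we may apply Lemma \ref{Extend} to it, and we obtain an extension $\tilde\chi_0$ of $\chi_0$ to $\Delta$. By Clifford theory \cite[Theorems 6.11 and 6.16]{Is76}, the map
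$$(s_0,\nu_0,\rho)\longmapsto\mathrm{Ind}_\Delta^{C(s_1)}(\tilde\chi_0\,\rho)$$
is a bijection from the $C(s_1)$-classes of triples to $\Irr(C(s_1)\mid\hat s_1)$. Together with Theorem \ref{Positive}, this gives the bijection in (a).

Now apply $\sigma$. It replaces $s_1$ by $s_1^r$ and $\phi$ by $\phi^r$. By Theorem \ref{SV}, ${^\sigma\chi_0}$ corresponds to $(s_0^r,{^\sigma\nu_0})$. By Lemma \ref{Extend}, its chosen extension is ${^\sigma\tilde\chi_0}$. So the induced character is sent to the one attached to $s_1^r$ and $(s_0^r,{^\sigma\nu_0},{^\sigma\rho})$. This proves the last assertion at level zero. At positive level it is contained in Theorem \ref{Positive}.

In (b), the same argument applies to the characters which are not exceptional. To an exceptional $\chi$ we attach the Jordan decomposition of the character $\chi^\flat$ of Theorem \ref{Transfer}. This is defined, because $\bH^\pm$ is standard and has trivial center. The bijection in (a) commutes with $\gamma$, and by construction it matches exceptional characters with exceptional pairs. Both maps commute with $\sigma$, and so does their composite.

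Finally, groups of type $\Gtwo$ are both adjoint and simply connected, so they occur as direct factors of $\bG$. These factors are Weil restrictions of the split group from unramified extensions. This gives (c).
\end{proof}

In case (a), the construction shows that the characters of $\bG(\cO/\varpi^N)$ are those whose label has level less than $N$ and satisfies $\zeta_e=1$ for all $e\geq N$. For $N=1$ we have $\bL=\bG$ and $\rho=1$, and we recover Theorem \ref{SV}.

By Theorem \ref{MainThm}, the field of values $\QQ(\chi)$ is the fixed field of those $\sigma$ for which $(s^r,{^\sigma\nu})$ is conjugate to $(s,\nu)$. The following comparison holds for any center. We write $W$ for the absolute Weyl group.

\begin{corollary}\label{MainCor}
Let $\bG$ be standard, and let $\chi$ correspond to $(s,\nu)$ under Theorem \ref{Positive}. Then $\QQ(\nu)=\QQ(\chi,\hat s)$, and $[\QQ(\nu):\QQ(\chi)]$ divides $|W|$. In particular, if $p-1$ does not divide $|W|$, then every rational-valued $\chi$ has trivial label $s$.
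\end{corollary}
\begin{proof}
If $\sigma$ fixes $\nu$, then it fixes $\hat s$, by the uniqueness in \eqref{factor}. It then fixes $s$ by Lemma \ref{Label}(a), and hence fixes $\chi$. Conversely, suppose that $\sigma$ fixes $\chi$. Then $(s^r,{^\sigma\nu})={^g(s,\nu)}$ for some $g\in G$, which is unique modulo $C(s)$ and normalizes both $\bL$ and $C(s)$. If $\sigma$ also fixes $\hat s$, then $g\in C(s)$ and ${^\sigma\nu}=\nu$. This proves the equality of fields. It also shows that $\sigma\mapsto g^{-1}C(s)$ embeds $\Gal(\QQ(\nu)/\QQ(\chi))$ in a subquotient of $N_G(\bL)/L$, whose order divides $|W|$. For the last statement, note that $\hat s$ has $p$-power order.
\end{proof}

We end by showing that the hypothesis on $p$ is needed. Let $\cO=\ZZ_2$ and $\bG=\SL_2$, whose special fiber has connected center. Let $\bT$ be the diagonal torus, and let $\zeta$ be the character $1+4u\mapsto(-1)^{u_{11}}$ of the congruence quotient $G_2/G_3$. It is semisimple with connected centralizer $\bT_k$, and the stabilizer of $(\bT,\zeta)$ is $N_G(\bT)$. So the pairs $(s,\nu)$ whose label begins with $(\bT,\zeta)$ are defined as before.

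\begin{proposition}\label{Two}
Suppose that $r\equiv5\pmod 8$. Then $\sigma$ fixes every pair whose label begins with $(\bT,\zeta)$, but it moves some irreducible character of $\SL_2(\ZZ/8)$ lying over $\zeta$. Hence no bijection between these two sets commutes with $\sigma$, and Theorems \ref{Positive} and \ref{MainThm} fail for $p=2$.
\end{proposition}
\begin{proof}
The characters which determine such a pair are characters of subgroups of the normalizer of $\bT$ over $\ZZ/8$. This group has exponent $4$, and $\sigma$ fixes $\sqrt{-1}$. This proves the first assertion.

Let $\theta$ be the character of $(\ZZ/8)^\times$ with $\theta(-1)=1$ and $\theta(5)=-1$. Consider the functions $F$ on unimodular vectors in $(\ZZ/8)^2$ such that $F(av)=\theta(a)F(v)$. They afford the representation induced from $\theta$ on a Borel subgroup, whose character is rational. The two characters of $G_2/G_3$ which agree with $\zeta$ on upper triangular matrices are conjugate. So all constituents lie over $\zeta$. The operator
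$$(SF)(v)=\sum_{\det(v,w)=1}F(w)$$
commutes with the group, and
$$(S^2F)(1,0)=\sum_{x,y\in\ZZ/8}F(xy-1,y).$$
The family of vectors here with $y\neq0$, counted with multiplicity, is stable under multiplication by $5$. These terms therefore cancel, and $S^2=8$.

Let $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The trace of $Sg$ is the sum of $\theta(\det(v,gv))$ over the lines $\langle v\rangle$ for which $\det(v,gv)=-v_2^2$ is a unit. It equals $8$. So the trace of $g$ on the $\sqrt8$-eigenspace of $S$ lies in $\sqrt2+\QQ$. Since $\sigma(\sqrt2)=-\sqrt2$, some constituent of this eigenspace is moved by $\sigma$.
\end{proof}

\noindent{\bf Remark. } In this example the centralizer of $\zeta$ is disconnected. For odd $p$ this causes no difficulty, and Theorem \ref{MainThm} includes $\SL_p$. We do not know whether the theorem holds for $p=2$ when all the centralizers involved are connected.

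\end{document}
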